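# A Short Proof that Compact K-Contact Einstein Manifolds are Sasakian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the theorem of Boyer and Galicki that a compact K-contact Einstein manifold is Sasakian by computing the divergence of one vector field. The product rule gives four terms, and each of them is nonnegative.

## 1. Introduction

Goldberg [Gol] conjectured that compact almost Kähler Einstein manifolds are Kähler. Sekigawa [Sek] proved this for nonnegative scalar curvature by means of an integral formula. The odd dimensional counterpart, Theorem A below, is due to Boyer and Galicki [BG]. They approximate a K-contact structure by quasi-regular ones and apply Sekigawa's formula, with error terms, on the quotient orbifolds. For recent work on related integrability problems see [CM, Fow, Xie].

The simplest earlier proof known to us is that of Apostolov, Drăghici and Moroianu [ADM2]. It avoids the approximation by passing to the metric cone and quoting a pointwise version of Sekigawa's formula [ADM1, Proposition 2.1]. The difficulty then lies in that formula. Its proof computes the Laplacian of the $*$-scalar curvature, using the Weitzenböck formula for the curvature tensor [Bou], the splitting of the curvature into unitary types, and an identity of Gray [Gra].

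The proof given here uses none of these tools, and it needs no cone or quotient. We pair a modification of the Weyl tensor with the tensor that measures the failure of the Sasakian condition, and show that the resulting vector field has nonnegative divergence. The only facts quoted are the symmetries of the curvature tensor, the Bianchi and Ricci identities, the formula for the second derivative of a Killing field, and the divergence theorem.

**Theorem A** (Boyer–Galicki): *A compact contact metric manifold $(M,\eta,g)$ is Sasakian-Einstein provided that $g$ is Einstein and bundle-like for the Reeb foliation. In other words, compact K-contact Einstein manifolds are Sasakian.*

Sections 2 to 4 prepare the computation, and Section 5 carries it out. Section 6 explains the choice of the vector field.

## 2. Some K-Contact Geometry

Let $(M,\eta,g)$ be a contact metric manifold of dimension $2n+1\geq 3$, with Reeb field $\xi$ and contact endomorphism $\Phi$. Setting $\omega(X,Y)=g(\Phi X,Y)$, we have
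$$\eta=g(\xi,\cdot),\qquad \Phi\xi=0,\qquad \Phi^2=-I+\xi\otimes\eta,\qquad d\eta=2\omega. \tag{2.1}$$
Here $d\eta(X,Y)=X\eta(Y)-Y\eta(X)-\eta([X,Y])$. The convention without the factor 2 differs from ours by constant rescalings of $\eta$ and $g$. The endomorphism $\Phi$ is skew and restricts to an isometry of $\ker\eta$.

The structure is *K-contact* if $\xi$ is Killing, and *Sasakian* if the Nijenhuis tensor of $\Phi$ is $N_\Phi=-d\eta\otimes\xi$. The metric is *bundle-like* if the Reeb flow preserves the transverse metric $g-\eta\otimes\eta$. Since $\mathcal L_\xi\eta=0$, this is the same as the K-contact condition, which we assume from now on.

Throughout, $\{e_i\}$ is a local orthonormal frame and repeated indices are summed. Subscripts denote evaluation on the frame after any covariant derivatives have been taken. For endomorphisms we put $\langle B,C\rangle=\operatorname{tr}(B^tC)$. We write
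$$R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]},\qquad (X\wedge Y)Z=g(Y,Z)X-g(X,Z)Y,$$
and define
$$W(X,Y)=R(X,Y)-X\wedge Y,\qquad A_X=W(X,\xi),\qquad a(X,Y,Z)=g(A_XY,Z). \tag{2.2}$$
Thus each $A_X$ is skew and $A_\xi=0$. Because $\xi$ is Killing, $\nabla\xi$ is skew and $\nabla^2_{X,Y}\xi=R(X,\xi)Y$. With $d\eta=2\omega$ this gives
$$\nabla_X\xi=\Phi X,\qquad \nabla_X\Phi=A_X+X\wedge\xi. \tag{2.3}$$
The tensor $W$ has the algebraic symmetries of $R$. So $a(X,Y,Z)=g(W(Y,Z)X,\xi)$, and the first Bianchi identity yields
$$A_XY-A_YX=W(X,Y)\xi,\qquad a(X,Y,Z)+a(Y,Z,X)+a(Z,X,Y)=0. \tag{2.4}$$

The next lemma is classical (cf. [Bl, Ols]); we include its proof.

**Lemma 2.5:** *On a K-contact manifold:*

(i) $A_X\xi=0$.

(ii) $A_{\Phi X}=A_X\Phi=-\Phi A_X$.

(iii) *If $A=0$, the structure is Sasakian.*

**Proof:** (i) Differentiate $\Phi\xi=0$ using (2.3), and note that $(X\wedge\xi)\xi=-\Phi^2X$.

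(ii) Differentiating $\Phi^2=-I+\xi\otimes\eta$ shows that $(\nabla_X\Phi)\Phi+\Phi\nabla_X\Phi$ sends $Y$ to $\eta(Y)\Phi X+\omega(X,Y)\xi$. So does $(X\wedge\xi)\Phi+\Phi(X\wedge\xi)$. Hence $A_X\Phi=-\Phi A_X$.

It follows that $U_X=A_X+A_{\Phi X}\Phi$ is skew, and, by (2.4) and (i), that
$$g(U_XY-U_YX,Z)=-a(Z,X,Y)-a(Z,\Phi X,\Phi Y)=0.$$
A trilinear form that is symmetric in its first two arguments and skew in its last two is zero. Thus $U=0$, and $0=U_X\Phi=A_X\Phi-A_{\Phi X}$.

(iii) Substitute $\nabla_X\Phi=X\wedge\xi$ in
$$N_\Phi(X,Y)=(\nabla_{\Phi X}\Phi)Y-(\nabla_{\Phi Y}\Phi)X-\Phi(\nabla_X\Phi)Y+\Phi(\nabla_Y\Phi)X.$$
The result is $-2\omega(X,Y)\xi$. ∎

We also record a consequence of (i):
$$(X\wedge\xi)A_YZ=g(A_YX,Z)\,\xi. \tag{2.6}$$

## 3. A Nonnegative Operator on 2-Forms

For a 2-form $F$ with values in a Euclidean vector bundle, define
$$\Lambda F=\tfrac12F(e_i,\Phi e_i),\qquad \widehat F(X,Y)=F(X,Y)-F(\Phi X,\Phi Y)+\omega(X,Y)\,\Lambda F. \tag{3.1}$$
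The operation $F\mapsto\widehat F$ commutes with any linear map applied to the values of $F$.

**Lemma 3.2:** $\langle\widehat F_{ij},F_{ij}\rangle\geq0$.

**Proof:** This sum equals
$$\langle F_{ij},F_{ij}\rangle-\langle F(\Phi e_i,\Phi e_j),F_{ij}\rangle+2|\Lambda F|^2.$$
Since $|F(\Phi\,\cdot,\Phi\,\cdot)|\leq|F|$, the first term dominates the second by Cauchy–Schwarz. ∎

To differentiate $\widehat F$ we express it through the 4-form $Q=\frac12\omega\wedge\omega$, as is customary in gauge theory (cf. [HN]). Let $\mathfrak S$ denote the cyclic sum over $j,k,l$. Since $\Phi e_i=\omega_{ik}e_k$, definition (3.1) reads
$$\widehat F_{ij}=F_{ij}+\tfrac12Q_{ijkl}F_{kl},\qquad Q_{ijkl}=\mathfrak S\,\omega_{ij}\omega_{kl}. \tag{3.3}$$

## 4. The Einstein Condition

Suppose now that $g$ is Einstein. The trace of Lemma 2.5(i) gives $\operatorname{Ric}(\xi,\xi)=2n$. So $\operatorname{Ric}=2ng$, and $W$ is trace-free (it is the Weyl tensor). Since $\nabla W=\nabla R$, the second Bianchi identity and its contraction apply to $W$. Altogether,
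$$A_ie_i=0,\qquad \mathfrak S\,\nabla_jW_{kl}=0,\qquad \nabla_iW_{ij}=0. \tag{4.1}$$
Put
$$\rho=\Lambda W,\qquad S=-A_iA_i.$$
Then $\rho$ is skew, $S$ is symmetric, and $\operatorname{tr}S=\langle A_i,A_i\rangle=|A|^2$.

**Lemma 4.2:** *On a K-contact Einstein manifold:*

(i) $\nabla_iA_j-\nabla_jA_i=[W_{ij},\Phi]$.

(ii) $\rho\Phi+\Phi\rho=S$.

(iii) $\nabla_i\widehat W_{ij}=2(n-1)(\Phi A_j-\eta_j\rho)$.

**Proof:** (i) By the Ricci identity and (2.3),
$$[R_{ij},\Phi]=\nabla_iA_j-\nabla_jA_i+e_j\wedge\Phi e_i-e_i\wedge\Phi e_j.$$
The last two terms together equal $[e_i\wedge e_j,\Phi]$.

(ii) From $A_X=W(X,\xi)$ and (4.1) we get $\nabla_iA_i=W(e_i,\Phi e_i)=2\rho$. The divergence of the identity $A_X\Phi+\Phi A_X=0$ is therefore
$$2(\rho\Phi+\Phi\rho)-2S+(e_i\wedge\xi)A_i+A_i(e_i\wedge\xi)=0.$$
The term $(e_i\wedge\xi)A_i$ vanishes by (2.6) and (4.1), and the last term is its transpose.

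(iii) By (2.3), $\nabla_i\omega_{kl}=a_{ikl}+\eta_k\delta_{il}-\eta_l\delta_{ik}$. Hence
$$\nabla_i\omega_{ij}=-2n\,\eta_j,\qquad \omega_{ij}\nabla_i\omega_{kl}=-a(\Phi e_j,e_k,e_l)+\eta_k\omega_{lj}+\eta_l\omega_{jk}.$$
Lemma 2.5(ii) says that $a(\Phi X,Y,Z)=a(X,\Phi Y,Z)=a(X,Y,\Phi Z)$. So $\mathfrak S\,a(\Phi e_j,e_k,e_l)=0$ by (2.4), and
$$\nabla_iQ_{ijkl}=-2(n-1)\,\mathfrak S\,\eta_j\omega_{kl}.$$
Now take the divergence of (3.3) with $F=W$. Since $Q$ is totally skew, both $\nabla_iW_{ij}$ and $Q_{ijkl}\nabla_iW_{kl}$ vanish by (4.1). What remains is
$$\nabla_i\widehat W_{ij}=-(n-1)(\eta_j\omega_{kl}+\eta_k\omega_{lj}+\eta_l\omega_{jk})W_{kl}=-2(n-1)(\eta_j\rho+A_{\Phi e_j}),$$
and $A_{\Phi e_j}=-\Phi A_j$. ∎

## 5. The Proof of Theorem A

We prove the theorem in the following more precise form.

**Theorem A′:** *On a K-contact Einstein manifold $M^{2n+1}$, the vector field $V=\langle\widehat W_{ij},\Phi A_j\rangle\,e_i$ satisfies*
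$$\operatorname{div}V\ \geq\ 2(n-1)|A|^2+\tfrac12|S|^2. \tag{5.1}$$
*If $M$ is compact, it is Sasakian.*

**Proof:** By the product rule and (2.3),
$$\operatorname{div}V=\langle\nabla_i\widehat W_{ij},\Phi A_j\rangle+\langle\widehat W_{ij},A_iA_j\rangle+\langle\widehat W_{ij},(e_i\wedge\xi)A_j\rangle+\langle\widehat W_{ij},\Phi\nabla_iA_j\rangle. \tag{5.2}$$

*The first term* equals $2(n-1)\langle\Phi A_j,\Phi A_j\rangle=2(n-1)|A|^2$, by Lemma 4.2(iii) and $\eta_jA_j=A_\xi=0$.

*The second term* equals $\frac12|S|^2$. Indeed, Lemma 2.5 gives $A_{\Phi X}A_{\Phi Y}=-A_XA_Y\Phi^2=A_XA_Y$, so
$$\langle W(\Phi e_i,\Phi e_j),A_iA_j\rangle=\langle W_{ij},A_{\Phi e_i}A_{\Phi e_j}\rangle=\langle W_{ij},A_iA_j\rangle.$$
Thus the contributions of the first two summands in (3.1) cancel, leaving
$$\langle\rho,A_iA_{\Phi e_i}\rangle=-\langle\rho,S\Phi\rangle=\operatorname{tr}(\Phi\rho S)=\tfrac12\operatorname{tr}\big((\Phi\rho+\rho\Phi)S\big)=\tfrac12|S|^2.$$
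The last two steps use transposition and Lemma 4.2(ii).

*The third term* is nonnegative. By (2.6), skew symmetry in $i,j$, and (2.4), it equals
$$-g(\widehat W_{ij}\xi,A_je_i)=\tfrac12\,g(\widehat W_{ij}\xi,A_ie_j-A_je_i)=\tfrac12\,g(\widehat W_{ij}\xi,W_{ij}\xi).$$
Now apply Lemma 3.2 to $F(X,Y)=W(X,Y)\xi$.

*The fourth term* is nonnegative. For skew $B$ and $C$, transposition gives $2\langle B,\Phi C\rangle=\langle[B,\Phi],C\rangle$. By skew symmetry in $i,j$ and Lemma 4.2(i), the term therefore equals
$$\tfrac12\langle\widehat W_{ij},\Phi[W_{ij},\Phi]\rangle=\tfrac14\big\langle[\widehat W_{ij},\Phi],[W_{ij},\Phi]\big\rangle.$$
Now apply Lemma 3.2 to $F(X,Y)=[W(X,Y),\Phi]$.

This proves (5.1). If $M$ is compact, the integral of $\operatorname{div}V$ is zero, so $S=0$. Then $|A|^2=\operatorname{tr}S=0$, and $M$ is Sasakian by Lemma 2.5(iii). ∎

## 6. Some Remarks on the Method

**Remark 6.1:** The choice of $V$ is suggested by two known facts from gauge theory. First, the Levi-Civita connection of an Einstein metric is a Yang–Mills connection (cf. [Bou]). Second, for a connection with curvature $F$ over a compact almost Kähler manifold, $\int\langle\widehat F,F\rangle$ differs from the Yang–Mills energy by a characteristic number (cf. [Tia]).

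The Levi-Civita connection is therefore critical for $\int\langle\widehat F,F\rangle$. It is natural to test this in the direction $-\frac12J\nabla J$, which points towards the canonical Hermitian connection. The contact analogue of $J\nabla J$ is $\Phi A$, and $V$ is modelled on the boundary term of this first variation.

**Remark 6.2:** Inequality (5.1) is a K-contact counterpart of Sekigawa's formula, and the positivity behind it is the one he discovered. The simplification lies in how it is reached. In [ADM1] the curvature is differentiated twice. This produces a difference of squared norms of two curvature components, and Gray's identity is needed to absorb the one with the wrong sign. In (5.2) the curvature is differentiated once, and the Bianchi identities remove that derivative. No term has the wrong sign, so those components never have to be separated or evaluated.

## Bibliography

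[ADM1] V. Apostolov, T. Drăghici and A. Moroianu, *A splitting theorem for Kähler manifolds whose Ricci tensors have constant eigenvalues*, Internat. J. Math. 12 (2001), 769–789.

[ADM2] V. Apostolov, T. Drăghici and A. Moroianu, *The odd-dimensional Goldberg conjecture*, Math. Nachr. 279 (2006), 948–952.

[BG] C. P. Boyer and K. Galicki, *Einstein manifolds and contact geometry*, Proc. Amer. Math. Soc. 129 (2001), 2419–2430.

[Bl] D. E. Blair, *Riemannian Geometry of Contact and Symplectic Manifolds*, 2nd ed., Progress in Mathematics 203, Birkhäuser, Boston, 2010.

[Bou] J.-P. Bourguignon, *Les variétés de dimension 4 à signature non nulle dont la courbure est harmonique sont d'Einstein*, Invent. Math. 63 (1981), 263–286.

[CM] B. Cappelletti-Montano, *Einstein contact metrics with integrable CR structure*, preprint arXiv:2611.18263, 2026.

[Fow] U. Fowdar, *On the quaternionic Goldberg conjecture*, preprint arXiv:2611.30608, 2026.

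[Gol] S. I. Goldberg, *Integrability of almost Kaehler manifolds*, Proc. Amer. Math. Soc. 21 (1969), 96–100.

[Gra] A. Gray, *Curvature identities for Hermitian and almost Hermitian manifolds*, Tôhoku Math. J. 28 (1976), 601–612.

[HN] D. Harland and C. Nölle, *Instantons and Killing spinors*, J. High Energy Phys. 03 (2012), 082.

[Ols] Z. Olszak, *On contact metric manifolds*, Tôhoku Math. J. 31 (1979), 247–253.

[Sek] K. Sekigawa, *On some compact Einstein almost Kähler manifolds*, J. Math. Soc. Japan 39 (1987), 677–684.

[Tia] G. Tian, *Gauge theory and calibrated geometry, I*, Ann. of Math. 151 (2000), 193–268.

[Xie] J. Xie, *Kählerity of complete almost-Kähler gradient shrinking Ricci solitons*, preprint arXiv:2609.00840, 2026.
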